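\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\metric}[2]{\langle #1,#2\rangle}

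\begin{document}

\title[Shifted Heintze-Karcher inequalities without convexity]{Shifted Heintze-Karcher inequalities without convexity in sub-static warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Heintze-Karcher type inequality for the shifted mean curvature $p_1(\kappa)-\eps$ in sub-static warped product manifolds. It holds for every real $\eps$, provided only that the shifted mean curvature does not vanish, and we determine its equality case. In particular, static convexity can be removed from the inequality of Li, Wei and Xu, which answers their question. In hyperbolic space, their inequality holds for all domains with $p_1(\kappa)>\eps$ if and only if $|\eps|\leq 1$. As an application, we remove static convexity from a uniqueness theorem for curvature equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^{n+1}$ be a smooth bounded domain whose boundary $\Sigma$ has positive normalized mean curvature $p_1(\kappa)$. The Heintze-Karcher inequality \cite{HK78,Ros87} states that
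\[
\int_\Sigma\frac{1}{p_1(\kappa)}\,d\mu\geq(n+1)\Vol(\Omega),
\]
with equality only for balls. Combined with the Minkowski formula, it gives a short proof of the Alexandrov theorem. Brendle \cite{Bre13} extended the inequality to a large class of warped products. Proofs by Reilly type formulas were given in \cite{QX15,LX19}, and the equality case was completed in \cite{BFP24}.

We work in Brendle's setting. Let $n\geq2$, let $(N,g_N)$ be a closed connected $n$-manifold, and let $M^{n+1}=[0,\bar r)\times N$ carry the metric $\bar g=dr^2+\lambda(r)^2g_N$. We assume that $\lambda'>0$ on $(0,\bar r)$ and that $M$ has either a horizon or a pole:
\begin{itemize}
\item[(H)] $\lambda(0)>0$, $\lambda'(0)=0$ and $\lambda''(0)>0$, so that $\partial M=\{0\}\times N$;
\item[(P)] $\lambda(0)=0$, $N$ is the unit sphere, and $\{0\}\times N$ is collapsed to a point $p$ at which $\bar g$ is smooth.
\end{itemize}
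The manifold $M$ is \emph{sub-static with potential $\lambda'$} if
\begin{equation}\label{eq:substatic}
(\bar\Delta\lambda')\,\bar g-\bar\nabla^2\lambda'+\lambda'\,\Ric\geq0 .
\end{equation}
Examples are the space forms $\HH^{n+1}$, $\R^{n+1}$, $\mathbb S^{n+1}_+$ and the (anti-de Sitter) Schwarzschild manifolds.

By a \emph{bounded domain} we mean a connected open set $\Omega\subset M$ with compact closure, whose boundary is either $\Sigma$ or $\Sigma\cup\partial M$. Here $\Sigma$ is a smooth closed embedded hypersurface disjoint from $\partial M$, and in the second case we regard $\partial M$ as part of $\Omega$. Let $\nu$ be the outward unit normal of $\Sigma$ and $u=\metric{\lambda\partial_r}{\nu}$ its support function. Put
\[
\cV(\Omega)=
\begin{cases}
(n+1)\int_\Omega\lambda'\,dv&\text{if }\partial\Omega=\Sigma,\\[2pt]
(n+1)\int_\Omega\lambda'\,dv+\lambda(0)^{n+1}\Vol(N,g_N)&\text{if }\partial\Omega=\Sigma\cup\partial M.
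\end{cases}
\]
This paper concerns the \emph{shifted} inequality
\begin{equation}\label{eq:shifted}
\int_\Sigma\frac{\lambda'-\eps u}{p_1(\kappa)-\eps}\,d\mu\geq\cV(\Omega),\qquad\eps\in\R .
\end{equation}
Brendle's inequality is the case $\eps=0$. Two further cases are known without any convexity assumption. The case $\eps=1$ below is due to Hu-Wei-Zhou \cite{HWZ24}, following work of Li-Xu \cite{LX22} on curves, and the case $\eps=-1$ is due to Li-Wei-Xu \cite{LWX}.

\begin{thmA}[\cite{HWZ24,LWX}]
Let $M=\HH^{n+1}$ and $\eps=\pm1$. If $p_1(\kappa)>\eps$ on $\Sigma$, then \eqref{eq:shifted} holds, with equality exactly for geodesic spheres.
\end{thmA}

For general $\eps$, Li-Wei-Xu deduced \eqref{eq:shifted} from a Minkowski type inequality of Li-Xia \cite{LX19}. That argument needs $\Sigma$ to be \emph{static-convex}, which means that its second fundamental form satisfies $h\geq(\bar\nabla_\nu\lambda'/\lambda')\,g$.

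\begin{thmB}[{\cite[Theorem 1.4]{LWX}}]
Let $M$ be sub-static, and let $\Omega$ be a bounded domain such that either $\partial\Omega=\Sigma$ is connected or $\partial\Omega=\Sigma\cup\partial M$. If $\Sigma$ is static-convex and
\begin{equation}\label{eq:sign}
(\lambda'-\eps u)(p_1(\kappa)-\eps)>0\quad\text{on }\Sigma,
\end{equation}
then \eqref{eq:shifted} holds. If static convexity is strict at some point and equality holds, then $\Sigma$ is umbilic with constant mean curvature, and it is a slice $\{r\}\times N$ when $\partial\Omega=\Sigma\cup\partial M$.
\end{thmB}

They asked whether static convexity is necessary, in particular in $\HH^{n+1}$ for $0<|\eps|<1$ \cite[Problem 1.1]{LWX}. Further rigidity results for shifted curvature functions appear in \cite{SWW25}. Xu \cite{Xu26} recently proved Alexandrov-Fenchel inequalities for the corresponding weighted curvature integrals in space forms, again for static-convex domains.

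\subsection{Heintze-Karcher type inequalities for an arbitrary shift}
Our main result needs neither convexity nor a sign condition on $\lambda'-\eps u$. We write $x_+=\max\{x,0\}$.

\begin{thm}\label{thm:main}
Let $M^{n+1}$ $(n\geq2)$ be a sub-static warped product manifold satisfying {\rm(H)} or {\rm(P)}, let $\Omega\subset M$ be a bounded domain, and let $\eps\in\R$. If $p_1(\kappa)\neq\eps$ everywhere on $\Sigma$, then
\begin{equation}\label{eq:main}
\int_\Sigma\left(\frac{\lambda'-\eps u}{p_1(\kappa)-\eps}\right)_+d\mu\geq\cV(\Omega).
\end{equation}
Equality holds if and only if $p_1(\kappa)$ is constant and $(\lambda'-\eps u)(p_1(\kappa)-\eps)\geq0$ on $\Sigma$. In that case $\Sigma$ is connected and umbilic. It is then a geodesic sphere if $M$ is a space form, and a slice if $\partial\Omega=\Sigma\cup\partial M$.
\end{thm}

Under \eqref{eq:sign} the integrand is positive, so the theorem answers the question above in full.

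\begin{cor}\label{cor:problem}
Static convexity can be removed from Theorem B. More precisely, \eqref{eq:sign} alone implies \eqref{eq:shifted}, with equality if and only if $\Sigma$ has constant mean curvature.
\end{cor}

Both signs of the factors in \eqref{eq:sign} are allowed. For $\partial\Omega=\Sigma$, the statement in \cite{LWX} also permits positive warping functions with no condition at $r=0$; Remark \ref{rem:general} covers that case.

\subsection{Optimality and an application}
The positive part in \eqref{eq:main} cannot be dropped near any hypersurface on which it makes a difference.

\begin{thm}\label{thm:optimal}
In the setting of Theorem \ref{thm:main}, suppose that $(\lambda'-\eps u)(p_1(\kappa)-\eps)<0$ at some point of $\Sigma$. Then there are smooth hypersurfaces arbitrarily $C^1$-close to $\Sigma$ on which $p_1(\kappa)-\eps$ has the same sign as on $\Sigma$, and for which the left side of \eqref{eq:shifted} is arbitrarily negative.
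\end{thm}

This determines the exact range of shifts for which Theorem A is true.

\begin{cor}\label{cor:hyp}
Inequality \eqref{eq:shifted} holds for all bounded domains in $\HH^{n+1}$ with $p_1(\kappa)>\eps$ if and only if $|\eps|\leq1$. In this range, equality holds exactly for geodesic spheres.
\end{cor}

We can also remove static convexity from the uniqueness theorem \cite[Theorem 1.6]{LWX}. Let $p_k$ be the normalized $k$th elementary symmetric polynomial, let $\Gamma_k^+=\{p_1>0,\dots,p_k>0\}$, and let $\Phi(r)$ be a primitive of $\lambda$.

\begin{thm}\label{thm:app}
Let $1\leq k\leq n$, and let $\Omega$ be a bounded domain in $\HH^{n+1}$, $\R^{n+1}$ or $\mathbb S^{n+1}_+$ with $\lambda'-\eps u>0$ and $\kappa-\eps\in\Gamma_k^+$ on $\Sigma$. Suppose that
\[
p_k(\kappa-\eps)=\chi(\Phi,\eps\Phi-u)\quad\text{on }\Sigma,
\]
where $\chi$ is $C^1$ and $\partial_1\chi\leq0\leq\partial_2\chi$. If $\partial_2\chi\not\equiv0$, suppose also that $h>\eps g$. Then $\Sigma$ is a geodesic sphere. It is centered at $p$ if $\partial_1\chi<0$ or $\partial_2\chi>0$.
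\end{thm}

To prove Theorem \ref{thm:main}, we realize $M$ as an umbilic slice of a Lorentzian manifold with a Killing field $\partial_t$. Up to sign, $p_1(\kappa)-\eps$ becomes a null expansion of $\Sigma$, and $\lambda'-\eps u$ becomes the conserved energy of the corresponding light rays. These rays project to the flow $\partial_tX=-\lambda'\nu+\eps\lambda\partial_r$, whose normal speed belongs to a family considered in \cite[Remark 3.2]{LWX}.

The monotonicity we use along light rays is that of Wang-Wang-Zhang \cite[Section 3]{WWZ17}. Their spacetime Heintze-Karcher inequality assumes that the null hypersurface meets a static slice in a smooth embedded hypersurface; see also \cite{HMR19} for the Minkowski spacetime. The flow can also be viewed as Zermelo navigation with wind $\eps\lambda\partial_r$. Wang-Xia \cite{WX24} introduced navigation with a mild wind to prove Heintze-Karcher inequalities for capillary hypersurfaces, and the Lorentzian description of strong winds is developed in \cite{CJS24}.

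Here the wind may be strong, so the rays need not reach all of $\Omega$, and for $p_1(\kappa)<\eps$ they expand instead of focusing. We handle the first difficulty by a sharp estimate in a layer where $\lambda'/\lambda$ increases (Lemma \ref{lem:layer}), and the second by an isometry which reverses $\partial_t$ (Section \ref{sec:neg}).

Section \ref{sec:prelim} contains the facts we need about warped products and the Lorentzian metric. Inequality \eqref{eq:main} is proved in Section \ref{sec:ineq}, and its equality case in Section \ref{sec:eq}. The remaining results are proved in Section \ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypersurfaces in warped product manifolds}
Throughout the paper we write
\[
M^\circ=M\setminus\partial M,\qquad f=\lambda',\qquad V=\lambda\partial_r,\qquad m=\lambda'/\lambda,\qquad\omega=\lambda''/\lambda,
\]
and $|N|=\Vol(N,g_N)$. Thus $f>0$ on $M^\circ$. Our curvature convention is $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. From $\bar\nabla_XV=fX$ and $\bar\nabla f=\omega V$ we get
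\begin{equation}\label{eq:V}
\bar R(X,Y)V=(Xf)Y-(Yf)X,\qquad\bar\nabla^2f(X,Y)=\omega f\metric XY+(X\omega)\metric VY .
\end{equation}
On $\Sigma$, with $h(X,Y)=\metric{\bar\nabla_X\nu}{Y}$, we have
\begin{equation}\label{eq:Phi}
\nabla\Phi=V-u\nu,\qquad\nabla^2\Phi=fg-uh,\qquad\nabla u=h(\nabla\Phi),\qquad\nabla f=\omega\nabla\Phi .
\end{equation}
The divergence theorem, applied on $\Omega$ and on $\Sigma$, gives
\begin{equation}\label{eq:Mink}
\int_\Sigma u\,d\mu=\cV(\Omega),\qquad\int_\Sigma(f-\eps u)\,d\mu=\int_\Sigma u\,(p_1(\kappa)-\eps)\,d\mu .
\end{equation}

Let $r_-$ and $r_+$ be the minimum and maximum of $r$ on $\Sigma$. At a point where $r=r_+$ we have $u=\lambda$, and \eqref{eq:Phi} gives $p_1(\kappa)\geq m(r_+)$. Likewise, if $\{r=0\}\subset\Omega$, then $p_1(\kappa)\leq m(r_-)$ at a point where $r=r_-$.

For a unit vector $\xi$ tangent to $M^\circ$ and $X,Y\perp\xi$, put
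\[
\cR_\xi(X,Y)=\metric{\bar R(X,\xi)\xi}{Y}+f^{-1}\bar\nabla^2f(X,Y).
\]
Then $\cR_{-\xi}=\cR_\xi$, and \eqref{eq:substatic} says precisely that $\operatorname{tr}\cR_\xi\geq0$ for all $\xi$.

\begin{lem}\label{lem:local}
Suppose that $h=\kappa g$ for a function $\kappa$, and that $\cR_\nu=0$, on a connected open set $U\subset\Sigma$. Then $\kappa$ and $\omega$ are constant on $U$.
\end{lem}

\begin{proof}
Let $W=\nabla\Phi$. The interior of $\{W=0\}$ consists of pieces of slices, where $\nabla\kappa=\nabla\omega=0$. By continuity it suffices to prove the same where $W\neq0$. By \eqref{eq:V},
\[
\metric{\bar R(W,\nu)\nu}{W}=-\metric{\bar R(W,\nu)V}{\nu}=-\omega|W|^2,
\]
so $0=f\cR_\nu(W,W)=(W\omega)|W|^2$. Since $\omega$ is radial, $\nabla\omega$ is parallel to $W$, and hence $\nabla\omega=0$. The condition $\cR_\nu=0$ now reads $\metric{\bar R(Y,\nu)\nu}{Z}=-\omega\metric YZ$ for tangent $Y,Z$. The Codazzi equation and \eqref{eq:V} give
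\begin{align*}
\metric{(W\kappa)Y-(Y\kappa)W}{Z}&=\metric{\bar R(W,Y)\nu}{Z}\\
&=\metric{\bar R(\nu,Z)V}{Y}+u\metric{\bar R(Y,\nu)\nu}{Z}=(\nu f-u\omega)\metric YZ=0 .
\end{align*}
As $n\geq2$, it follows that $\nabla\kappa=0$.
\end{proof}

\subsection{An auxiliary Lorentzian metric}
For $a\in\R$, equip $\R\times M^\circ$ with the metric
\[
\bg=-f^2dt^2+\bar g(dx-aVdt,\,dx-aVdt),
\]
time-oriented so that $t$ increases to the future. Let $D$ and $\bR$ be its connection and curvature tensor. The time translations $T_\delta(t,x)=(t+\delta,x)$ are isometries. Each slice $\{t=\mathrm{const}\}$ is isometric to $M^\circ$ and has future unit normal $\bn=f^{-1}(\partial_t+aV)$. Thus
\begin{equation}\label{eq:Killing}
\partial_t=f\bn-aV .
\end{equation}
Write $x=(r,\theta)$ with $\theta\in N$. A curve $t\mapsto(t,x(t))$ is causal if and only if $|\dot x-aV|\leq f$, that is,
\begin{equation}\label{eq:causal}
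(\dot r/\lambda-a)^2+|\dot\theta|_{g_N}^2\leq m^2 .
\end{equation}
In particular, the radial curves with $\dot r=a\lambda\pm f$ are null. In a region where $m>|a|$, every path becomes causal when it is traversed slowly enough.

\begin{lem}\label{lem:spacetime}
The metric $\bg$ has the following properties.
\begin{enumerate}
\item $D_X\bn=aX$ for every $X$ tangent to a $t$-slice.
\item Let $L=\bn+\xi$, where $\xi$ is a unit vector tangent to a $t$-slice. Then $\bg(\bR(X,L)L,Y)=\cR_\xi(X,Y)$ for $X,Y\perp\bn,\xi$. In particular, the Ricci curvature of $\bg$ is nonnegative on null vectors.
\item Along a null geodesic $\gamma$ which avoids the pole, $E=-\bg(\gamma',\partial_t)$ and $\ell=\lambda^2|\theta'|_{g_N}$ are constant, and $s=\lambda(r)$ satisfies
\begin{equation}\label{eq:radial}
(s')^2=E^2-\ell^2(m^2-a^2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Restrict the Killing equation for \eqref{eq:Killing} to a slice, and use $\bar\nabla_XV=fX$.

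(2) By continuity we may work away from the pole. There $\bg=\bg_B+s^2g_N$ is a warped product over a surface $B$, with $\bg_B=-f^2dt^2+(dr-a\lambda\,dt)^2$. Regard $F=f^2-a^2s^2$ as a function of $s$. If $a\leq0$, the substitution $dv=dt+ds/(f(f-as))$ gives
\[
\bg_B=-F\,dv^2+2\,dv\,ds .
\]
For $a>0$ the same form is obtained after replacing $(t,a)$ by $(-t,-a)$. Hence $|ds|^2=F$, the Hessian of $s$ on $B$ is $\frac12F'\bg_B$, and the Gauss curvature of $B$ is $-\frac12F''$. By the warped product formulas \cite[Chapter 7]{ON83}, the curvature operator of $\bg$ acts on $\Lambda^2TB$, $TB\wedge TN$ and $\Lambda^2TN$ as
\[
-\tfrac12F'',\qquad-\frac{F'}{2s},\qquad s^{-2}(\mathrm{Rm}_N-F),
\]
respectively. Each of these exceeds its value at $a=0$ by $a^2$. So, in orthonormal frames beginning with $\bn,\partial_r$, the tensor $\bR$ differs from its value at $a=0$ by a tensor of constant curvature. Such a tensor contributes nothing to $\bg(\bR(X,L)L,Y)$. For $a=0$ we have $\bg=\bar g-f^2dt^2$, and the warped product formulas give $\bg(\bR(X,L)L,Y)=\cR_\xi(X,Y)$. Taking the trace and using \eqref{eq:substatic} proves the last claim.

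(3) The quantity $E$ is constant because $\partial_t$ is Killing, and $\ell$ is constant by Clairaut's relation. Write $\gamma'=b(\bn+\cos\vartheta\,\partial_r+\sin\vartheta\,e)$, where $e$ is a unit vector tangent to $N$. Then
\[
E=b(f+a\lambda\cos\vartheta),\qquad s'=b(a\lambda+f\cos\vartheta),\qquad\ell^2=b^2\lambda^2\sin^2\vartheta,
\]
and \eqref{eq:radial} follows.
\end{proof}

\subsection{Causal curves}
Causal curves are future directed and locally Lipschitz. We write $I^+(A)$ and $J^+(A)$ for the chronological and causal futures of a set $A$. We use two standard facts; see \cite[Theorem 10.51 and Chapter 14]{ON83}, and \cite[Section 2]{Min19} for Lipschitz curves.
\begin{itemize}
\item[(C1)] $I^+(A)$ is open, and $J^+(I^+(A))\subset I^+(A)$.
\item[(C2)] Suppose that a nonconstant causal curve starts on a spacelike submanifold $S$ and ends outside $I^+(S)$. Then, after reparametrization, it is a null geodesic normal to $S$ with no focal point of $S$ before its endpoint.
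\end{itemize}
Moreover, consider causal curves $t\mapsto(t,x(t))$ in a fixed compact set. They are uniformly Lipschitz, and the condition $|\dot x-aV|\leq f$ is convex in $\dot x$. So every sequence of such curves has a subsequence which converges to a causal curve.

\section{Proof of Theorem \ref{thm:main}: the inequality}\label{sec:ineq}

We first reduce to connected $\Sigma$. Every loop in $M$ can be homotoped into a slice disjoint from $\Sigma$. Hence each component $\Sigma_i$ of $\Sigma$ separates $M$ and encloses a bounded domain $\Omega_i$. Since $\Omega$ is connected, exactly one $\Omega_i$ contains $\Omega$. On every other component $\nu$ points into $\Omega_i$, so $\int_{\Sigma_i}u\,d\mu=-\cV(\Omega_i)<0$. By \eqref{eq:Mink}, the connected case of \eqref{eq:main} therefore implies the general case, with strict inequality when $\Sigma$ is disconnected. From now on $\Sigma$ is connected.

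\subsection{The null normal flow}\label{sec:flow}
Fix $a\in\R$ and an open set $M'\subset M^\circ$. All causal notions refer to $(\R\times M',\bg)$, and $\pi$ denotes the projection to $M'$. Let $A\subset\R\times M'$ be an acausal spacelike hypersurface with boundary $S$. Let $L$ be the null normal of $S$ obtained by adding the future unit normal of $A$ and the outward unit conormal of $S$ in $A$. Put
\[
E=-\bg(L,\partial_t),\qquad\psi=-\tfrac1n\operatorname{div}_SL,\qquad S_+=\{E>0\},
\]
and assume that $\psi>0$ on $S$.

For $x\in S$, let $\gamma_x$ be the maximal geodesic with $\gamma_x'(0)=L(x)$, and let $G(x,\sigma)=\pi(\gamma_x(\sigma))$. Let $Y_1,\dots,Y_n$ be the derivatives of $\gamma_x(\sigma)$ with respect to $x$ along an orthonormal basis of $T_xS$. Define $\phi(x,\sigma)\geq0$ by $\phi^{2n}=\det\bg(Y_i,Y_j)$. The fields $Y_i$ are orthogonal to $\gamma_x'$, so the Gram determinant of $\partial_t,\gamma_x',Y_1,\dots,Y_n$ equals $-E^2\phi^{2n}$. Since $\bg$ has volume element $f\,dt\,dv$, we obtain
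\begin{equation}\label{eq:Jac}
G^*(f\,dv)=|E|\,\phi^n\,d\sigma\,d\mu .
\end{equation}

Before the first focal point, $\phi$ is positive. There the null second fundamental form $\cB$, an endomorphism of $(\gamma_x')^\perp/\gamma_x'$, satisfies
\begin{equation}\label{eq:Riccati}
\cB'+\cB^2+\bR(\cdot,\gamma_x')\gamma_x'=0,\qquad\operatorname{tr}\cB=n\phi'/\phi ;
\end{equation}
see \cite[Section 4.2]{HE73}. Let $\mathring\cB$ be the trace-free part of $\cB$. Taking the trace and using Lemma \ref{lem:spacetime}(2), we get the Raychaudhuri inequality
\begin{equation}\label{eq:Ray}
n\phi''=-\big(|\mathring\cB|^2+\Ric_{\bg}(\gamma_x',\gamma_x')\big)\phi\leq0,\qquad\phi(0)=1,\quad\phi'(0)=-\psi .
\end{equation}
Thus $\phi'<0$, and $\Psi=-\phi^{n+1}/\phi'$ is positive. Differentiating $\Psi$ shows that, for $b$ before the first focal point,
\begin{equation}\label{eq:Psi}
\frac1\psi=(n+1)\int_0^b\phi^n\,d\sigma+\Psi(b)+\int_0^b\frac{\phi^{n+1}|\phi''|}{(\phi')^2}\,d\sigma .
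\end{equation}

Next we define a cut parameter. By (C1), the set $\cF=\bigcup_{\delta\geq0}T_\delta(I^+(A))$ is open and $J^+(\cF)\subset\cF$. Let $c(x)$ be the supremum of all $\sigma>0$ for which $\gamma_x(\sigma)$ is defined and lies outside $\cF$, with $c(x)=0$ if there are none. The function $c$ is Borel, and $\gamma_x(\sigma)\notin\cF$ for $0<\sigma<c(x)$. By (C2) there is no focal point before $c(x)$, so $c\leq1/\psi$ by \eqref{eq:Ray}. Put
\[
\cZ=\{(x,\sigma):x\in S_+,\ 0<\sigma<c(x)\}.
\]
We call $y\in M'$ \emph{accessible} if the set $\{t:(t,y)\in J^+(A)\}$ has a least element $w(y)$, and $(w(y),y)\notin A$.

\begin{lem}\label{lem:cover}
If almost every point of a Borel set $K\subset M'$ is accessible, then
\[
\int_Kf\,dv=\int_{\cZ\cap G^{-1}(K)}E\phi^n\,d\sigma\,d\mu .
\]
\end{lem}

\begin{proof}
By \eqref{eq:Jac} and the area formula, it suffices to show that $G$ is injective on $\cZ$ and that $G(\cZ)$ contains almost every accessible point. If $\gamma_x$ is defined on $[0,b]$ with $b>0$, then the velocity of the curve $\sigma\mapsto T_{\delta\sigma/b}(\gamma_x(\sigma))$ has squared length $-2\delta E(x)/b+O(\delta^2)$. Therefore
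\begin{equation}\label{eq:push}
T_\delta(\gamma_x(b))\in I^+(A)\quad\text{if }\delta E(x)>0\text{ and }|\delta|\text{ is small}.
\end{equation}

Suppose that $(x,\sigma)$ and $(\tilde x,\tilde\sigma)$ in $\cZ$ have the same image under $G$. We may assume that $\gamma_{\tilde x}(\tilde\sigma)=T_\delta(\gamma_x(\sigma))$ with $\delta\geq0$. If $\delta>0$, then \eqref{eq:push} gives $\gamma_{\tilde x}(\tilde\sigma)\in\cF$, a contradiction. So the two geodesics meet. Follow $\gamma_{\tilde x}$ to the meeting point and then $\gamma_x$ a little further. The resulting causal curve ends outside $I^+(A)$, so by (C2) it has no corner. Hence $x$ and $\tilde x$ lie on one null geodesic. As $A$ is acausal, $x=\tilde x$, and then $\sigma=\tilde\sigma$.

Now let $y$ be accessible and put $z=(w(y),y)$. Since $I^+(A)$ is open and $w(y)$ is minimal, $z\notin\cF$. There is a nonconstant causal curve from $A$ to $z$. A spacelike hypersurface has no null normal, so by (C2) this curve starts on $S$ and is a null geodesic normal to $S$. Of the two null normal directions, the one different from $L$ projects into the interior of $A$, so its geodesic enters $I^+(A)$ at once. Therefore $z=\gamma_x(\sigma)$ with $0<\sigma\leq c(x)$. By \eqref{eq:push} and the minimality of $w(y)$, we have $E(x)\geq0$. Finally, $G$ maps $\{E=0\}$ to a null set by \eqref{eq:Jac}, and it maps the graph of $c$ to a null set because that graph has measure zero.
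\end{proof}

\subsection{An integral estimate}
We will choose $a$, $M'$ and $A$ so that one of the following holds.
\begin{itemize}
\item[(I)] $\partial\Omega=\Sigma$, $\Omega\subset M'$, and almost every point of $\Omega$ is accessible.
\item[(II)] There are $0<r_0<r_1$ such that $M'=\{r>r_0\}$, $\{r\leq r_1\}\subset\Omega$, $S\subset\{r>r_1\}$, and $m'>0$ on $[r_0,r_1]$. Almost every point of $\Omega\cap M'$ is accessible.
\end{itemize}

Assume (II), and consider a geodesic $\gamma_x$ with $x\in S_+$ which enters the layer $\{r_0<r<r_1\}$. It has passed through $\{r=r_1\}$, so $E^2\geq\ell^2(m(r_1)^2-a^2)$ by \eqref{eq:radial}. As $m$ is positive and strictly increasing on $[r_0,r_1]$, \eqref{eq:radial} shows that $s'\neq0$ inside the layer. Hence $s$ decreases strictly from the moment of entry onwards. Moreover, the speed $q=|s'|$ is nondecreasing from then on, and strictly increasing unless $\ell=0$.

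For $\lambda(r_0)<s<\lambda(r_1)$, let $S_s$ be the set of $x\in S_+$ for which $\gamma_x$ reaches $\{\lambda=s\}$ at a parameter $\sigma_s(x)<c(x)$.

\begin{lem}\label{lem:layer}
Assume {\rm(II)}. Then there is $s_1\in(\lambda(r_0),\lambda(r_1))$ such that
\begin{equation}\label{eq:layer}
\int_{S_{s_1}}E\,\Psi(\sigma_{s_1})\,d\mu\geq s_1^{n+1}|N| .
\end{equation}
If equality holds, then $\ell=0$ on a subset of $S_+$ of positive measure.
\end{lem}

\begin{proof}
We have $f\,dv=s^n\,ds\,dv_N$. Apply Lemma \ref{lem:cover} to unions of slices in the layer, and change variables from $\sigma$ to $s$ along each geodesic. This gives
\begin{equation}\label{eq:level}
\int_{S_s}\frac{E\phi^n}{q}\Big|_{\sigma=\sigma_s}d\mu=s^n|N|\quad\text{for almost every }s\in(\lambda(r_0),\lambda(r_1)).
\end{equation}
Fix two such values $s_2<s_1$ for which $d=s_1-s_2$ satisfies $b_0:=d/s_1<1/(n+1)$. A subscript $i$ will denote evaluation at $\sigma_{s_i}$.

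The function $b\mapsto b(1-b)^n$ is concave on $[0,\frac1{n+1}]$ and decreasing on $[\frac1{n+1},1]$. So on $[0,1]$ it lies below its tangent line at $b_0$. In other words,
\begin{equation}\label{eq:tangent}
(1-b)^n\leq\alpha+\beta/b\quad\text{for }0<b\leq1,\quad\text{with equality at }b=b_0,
\end{equation}
where $\alpha=(1-b_0)^{n-1}(1-(n+1)b_0)>0$ and $\beta=nb_0^2(1-b_0)^{n-1}>0$.

Let $x\in S_{s_2}\subset S_{s_1}$. Since $q\leq q_2$ between the two levels, $\sigma_{s_2}-\sigma_{s_1}\geq d/q_2$. By the concavity of $\phi$,
\[
0<\phi_2\leq\phi_1(1-b),\qquad\text{where }b=\frac{d\,|\phi_1'|}{q_2\,\phi_1}.
\]
Then \eqref{eq:tangent} and $q_1\leq q_2$ give
\[
\frac{\phi_2^n}{q_2}\leq\alpha\frac{\phi_1^n}{q_2}+\frac\beta d\Psi_1\leq\alpha\frac{\phi_1^n}{q_1}+\frac\beta d\Psi_1 .
\]
Multiply by $E$, integrate over $S_{s_2}$, and use \eqref{eq:level} at both levels. The result is
\[
s_2^n|N|\leq\alpha s_1^n|N|+\frac\beta d\int_{S_{s_1}}E\Psi_1\,d\mu .
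\]
Since $s_2^n=s_1^n(1-b_0)^n=\alpha s_1^n+\beta s_1^{n+1}/d$, this is \eqref{eq:layer}. Equality forces $q_1=q_2$, and hence $\ell=0$, almost everywhere on $S_{s_2}$. This set has positive measure by \eqref{eq:level}.
\end{proof}

\begin{prop}\label{prop:key}
Assume {\rm(I)} or {\rm(II)}. Then
\begin{equation}\label{eq:key}
\int_{S_+}\frac E\psi\,d\mu\geq\cV(\Omega).
\end{equation}
If equality holds, then at every point of $S_+$ we have $\mathring\cB(0)=0$ and $\bg(\bR(X,L)L,Y)=0$ for all $X,Y\in TS$. In case {\rm(II)}, equality also implies that $\ell=0$ on a subset of $S_+$ of positive measure.
\end{prop}

\begin{proof}
In case (I), let $b\uparrow c(x)$ in \eqref{eq:Psi} whenever $c(x)>0$. Lemma \ref{lem:cover} gives
\[
\int_{S_+}\frac E\psi\,d\mu\geq(n+1)\int_\cZ E\phi^n\,d\sigma\,d\mu\geq(n+1)\int_\Omega f\,dv=\cV(\Omega).
\]
In case (II), take $b=\sigma_{s_1}(x)$ for $x\in S_{s_1}$, and let $b\uparrow c(x)$ for the other $x$ with $c(x)>0$. A geodesic which reaches $\{\lambda=s_1\}$ never returns to $\{\lambda>s_1\}$. So Lemmas \ref{lem:cover} and \ref{lem:layer} give
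\[
\int_{S_+}\frac E\psi\,d\mu\geq(n+1)\int_{\Omega\cap\{\lambda>s_1\}}f\,dv+s_1^{n+1}|N|=\cV(\Omega).
\]

Suppose that equality holds. Then all the discarded terms vanish, and \eqref{eq:layer} is an equality in case (II). In particular, for almost every $x\in S_+$ we have $c(x)>0$ and $\phi''=0$ near $\sigma=0$. By \eqref{eq:Ray}, $\cB=(\phi'/\phi)\,\mathrm{Id}$ near $\sigma=0$, so $\cB'+\cB^2=(\phi''/\phi)\,\mathrm{Id}=0$. The curvature term in \eqref{eq:Riccati} therefore vanishes as well. Continuity extends these conclusions to all of $S_+$.
\end{proof}

\subsection{The case $p_1(\kappa)>\eps$}\label{sec:pos}
We take $a=\eps$ and choose $M'$ as follows. If $\{r=0\}\not\subset\Omega$, take $M'=M^\circ$ and aim at (I). If $\{r=0\}\subset\Omega$, then $m(r_-)>\eps$ by Section \ref{sec:prelim}. If in addition (P) holds and $m>\eps$ on $(0,r_-]$, again take $M'=M^\circ$ and aim at (I).

In all remaining cases there are $0<r_0<r_1<r_-$ with
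\[
m'>0\ \text{ on }[r_0,r_1],\qquad m>\eps\ \text{ on }[r_0,r_-].
\]
Indeed, if $m$ takes the value $\eps$ in $(0,r_-)$, apply the mean value theorem between the last such point and $r_-$. If it does not, then (H) holds and we use $m'(0)>0$. In these cases we take $M'=\{r>r_0\}$ and aim at (II).

Let $A=\{0\}\times(M'\setminus\Omega)$, which is acausal. Then $S=\{0\}\times\Sigma$ and $L=\bn-\nu$. By \eqref{eq:Killing} and Lemma \ref{lem:spacetime},
\begin{equation}\label{eq:data+}
E=f-\eps u,\qquad\cB(0)=\eps\,\mathrm{Id}-h,\qquad\psi=p_1(\kappa)-\eps,\qquad\ell=|\nabla\Phi| .
\end{equation}
So \eqref{eq:main} follows from Proposition \ref{prop:key} once we show that every $y\in\Omega\cap M'$ is accessible.

We first check that some causal curve from $A$ ends over $y$. If $\eps\leq0$, the radial null curves with $\dot r=\eps\lambda-f$ move inward, and one of them runs from $\Sigma$ to $y$. If $\eps>0$, the radial null curves with $\dot r=\eps\lambda+f$ move outward, and one of them runs from $\Sigma$ to $y$ when $\{r=0\}\not\subset\Omega$. If $\eps>0$ and $\{r=0\}\subset\Omega$, then $m>|a|$ on the connected set $M'\cap\{r\leq r_-\}$, which meets $\Sigma$. Every point of this set can therefore be reached, and the rest of $\Omega\cap M'$ is reached from it radially.

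Next we show that the infimum of the arrival times is attained. Take a causal curve from $A$ which ends over $y$. Discard the part before its projection meets $\Sigma$ for the last time, and translate the rest back to $t=0$. The new curve arrives no later and projects into $\overline\Omega$. In case (I), $\overline\Omega$ is a compact subset of $M'$.

In case (II), put $\tilde r=\min\{r(y),r_1\}$. Consider an interval $[t_1,t_2]$ with $r=\tilde r$ at its ends and $r<\tilde r$ inside. On it $m\leq m(\tilde r)$, and $\dot r/\lambda$ has average zero. Let $\bar v$ be the average of $|\dot\theta|_{g_N}$. Averaging the vector $(\dot r/\lambda-\eps,|\dot\theta|_{g_N})$ and using \eqref{eq:causal}, we get
\[
\eps^2+\bar v^2\leq m(\tilde r)^2 .
\]
So we may replace this part of the curve by the causal curve in $\{r=\tilde r\}$ which traverses the same path in $N$ with constant speed $\bar v$. Doing so on all such intervals gives a causal curve with the same endpoints. It projects into the compact set $\overline\Omega\cap\{r\geq\tilde r\}\subset M'$.

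In both cases a minimizing sequence can be confined to a compact set, so the least time $w(y)$ exists. Since $y\in\Omega$, we have $(w(y),y)\notin A$. This proves \eqref{eq:main} when $p_1(\kappa)>\eps$.

\subsection{The case $p_1(\kappa)<\eps$}\label{sec:neg}
Here $\eps>m(r_+)>0$, and we take $a=-\eps$. Under (P), take $M'=M$ and aim at (I). Under (H), fix $0<r_0<r_1<r_-$ such that $m<\eps$ and $m'>0$ on $[0,r_1]$, and take $M'=\{r>r_0\}$. We then aim at (II) if $\partial M\subset\Omega$, and at (I) otherwise.

Let $(r_*,r^*)\subset(0,\bar r)$ be the maximal interval containing $r_+$ on which $m<\eps$, and put $M_\eps=M'\cap\{r_*<r<r^*\}$. Either $r_*>0$ and $m(r_*)=\eps$, or $r_*=0$ and (H) holds. By \eqref{eq:causal}, we have $\dot r\leq\lambda(m-\eps)$ along causal curves. So $r$ decreases strictly wherever $m<\eps$. In particular, a causal curve which leaves $\R\times M_\eps$ cannot return to it.

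Define
\[
\tau(r)=\int_r^{r_+}\frac{2\eps}{\lambda\,(\eps^2-m^2)}\,dr,\qquad\iota(t,x)=\big(\tau(r(x))-t,\ x\big).
\]
On $\R\times M_\eps$ we can write
\[
\bg=\lambda^2(\eps^2-m^2)\Big(dt-\frac12d\tau\Big)^2-\frac{m^2}{\eps^2-m^2}\,dr^2+\lambda^2g_N .
\]
Hence $\iota$ is an isometry of $\R\times M_\eps$, with $\iota_*\partial_t=-\partial_t$. It preserves $r$, and therefore it preserves the time orientation. Let
\[
A=\iota\big(\{0\}\times(\overline\Omega\cap M_\eps)\big)=\{(\tau(r(x)),x):x\in\overline\Omega\cap M_\eps\}.
\]
A causal curve between two points of $A$ would stay in $\R\times M_\eps$, and $\iota$ would map it to a causal curve between two points with $t=0$. So $A$ is acausal. Its boundary is $S=\iota(\{0\}\times(\Sigma\cap M_\eps))$, and $L=\iota_*(\bn+\nu)$. Identifying $S$ with $\Sigma\cap M_\eps$, we get from \eqref{eq:Killing} and Lemma \ref{lem:spacetime}
\begin{equation}\label{eq:data-}
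E=\eps u-f,\qquad\cB(0)=h-\eps\,\mathrm{Id},\qquad\psi=\eps-p_1(\kappa),\qquad\ell=|\nabla\Phi| .
\end{equation}
Thus the left side of \eqref{eq:key} is at most the left side of \eqref{eq:main}. It remains to show that every $y\in\Omega\cap M'$ with $r(y)\neq r_*$ is accessible. We first reach each such $y$ by a causal curve from $A$.

Suppose that $r(y)>r_*$. Take $\tilde y\in\Omega$ on the ray through $y$, with $r(\tilde y)$ slightly larger than $r(y)$. Follow the radial null curve $\dot r=-\lambda(\eps+m)$ from the point of $A$ over $\tilde y$. It arrives over $y$ at the time
\begin{equation}\label{eq:early}
\tau(r(\tilde y))+\int_{r(y)}^{r(\tilde y)}\frac{dr}{\lambda(\eps+m)}<\tau(r(y)).
\end{equation}

Suppose instead that $r(y)<r_*$. Then $r_*>0$ and $m'(r_*)\leq0$. Start from a point of $A$ with $r=r_+$. If $m'(r_*)<0$, then $m>|a|$ just below $r_*$. We descend radially into that region, move inside it to the ray through $y$, and descend radially to $y$. If $m'(r_*)=0$, we use curves in $M_\eps$ with
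\[
\dot r=-\frac{\lambda(\eps^2-m^2)}{\eps},\qquad|\dot\theta|_{g_N}=\frac{m\sqrt{\eps^2-m^2}}{\eps},
\]
which are null by \eqref{eq:causal}. Since $\eps^2-m^2=O((r-r_*)^2)$, the length they cover in $N$ is
\[
\int_{r_*}^{r_+}\frac{m\,dr}{\lambda\sqrt{\eps^2-m^2}}=\infty .
\]
So one of them reaches the ray through $y$ while still in $M_\eps$, and from there we descend radially to $y$.

Finally, consider causal curves from $A$ to the line over $y$ whose arrival times tend to the infimum. They lie in $\{t\geq0,\ r\leq r_+\}$, and $t$ is bounded above along them. Under (H) they also lie in $\{r\geq\min\{r(y),r_1\}\}$, because $r$ decreases along causal curves in $\{r\leq r_1\}$. So they stay in a compact subset of $\R\times M'$. If $r_*>0$, then $\eps-m=O(r-r_*)$, so $\tau(r)\to+\infty$ as $r\downarrow r_*$. Hence the initial points stay in a compact subset of $A$, and the least time $w(y)$ exists. We have $(w(y),y)\notin A$ by \eqref{eq:early} if $r(y)>r_*$, and trivially if $r(y)<r_*$. This completes the proof of \eqref{eq:main}.\qed

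\section{Proof of Theorem \ref{thm:main}: the equality case}\label{sec:eq}

Write $e=f-\eps u$. If $p_1(\kappa)$ is constant and $e\,(p_1(\kappa)-\eps)\geq0$, then \eqref{eq:Mink} gives equality in \eqref{eq:main}. Conversely, suppose that equality holds. We have already seen that $\Sigma$ is then connected.

\medskip
\noindent\emph{Step 1: $e\,(p_1(\kappa)-\eps)\geq0$ on $\Sigma$.}
If not, push $\Sigma$ slightly outward in a small neighborhood of a point where this product is negative. The left side of \eqref{eq:main} does not change, while the right side increases. This contradicts \eqref{eq:main} for the new domain. In particular, $e$ does not change sign.

\medskip
\noindent\emph{Step 2: $\Sigma$ is umbilic with constant mean curvature.}
Equality holds in \eqref{eq:key}, and $S_+$ has full measure in the nonempty open set $\{e\neq0\}$. We combine Proposition \ref{prop:key} with Lemma \ref{lem:spacetime}(2) and with \eqref{eq:data+} or \eqref{eq:data-}. This gives $h=\kappa g$ and $\cR_\nu=0$ on $S_+$, and so by continuity on $\{e\neq0\}$.

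Let $U$ be a component of $\{e\neq0\}$. By Lemma \ref{lem:local}, $\kappa$ and $\omega$ are constant on $U$. By \eqref{eq:Phi} and continuity,
\[
\nabla e=(\omega-\eps\kappa)\nabla\Phi,\qquad\nabla^2e=(\omega-\eps\kappa)(f-\kappa u)\,g\qquad\text{on }\overline U .
\]
Suppose that $x_0\in\partial U$. Then $e(x_0)=0$, so $e$ is not constant on $U$, and $\omega\neq\eps\kappa$. At $x_0$ we have $\eps u=f>0$, and hence $f-\kappa u=(\eps-\kappa)u\neq0$. By Step 1, $x_0$ is therefore a nondegenerate extremum of $e$. Thus $e\neq0$ on a punctured ball about $x_0$. The punctured ball is connected because $n\geq2$, and it meets $U$, so it lies in $U$. It follows that $\overline U$ is both open and closed. Hence $\overline U=\Sigma$, and $h=\kappa g$ on $\Sigma$ with $\kappa$ constant. In a space form, $\Sigma$ is then a geodesic sphere.

\medskip
\noindent\emph{Step 3: $\Sigma$ is a slice if $\partial\Omega=\Sigma\cup\partial M$.}
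In this situation we used (II), for either sign of $p_1(\kappa)-\eps$. By Proposition \ref{prop:key}, $\nabla\Phi$ vanishes on a set of positive measure. Put $\zeta=f-\kappa u$. By \eqref{eq:Phi},
\[
\nabla^2\Phi=\zeta g,\qquad\nabla\zeta=(\omega-\kappa^2)\nabla\Phi .
\]
A zero of $\nabla\Phi$ at which $\zeta\neq0$ is isolated, so $\nabla\Phi$ and $\zeta$ have a common zero. Along any curve in $\Sigma$, the two equations form a homogeneous linear system of ordinary differential equations for $(\nabla\Phi,\zeta)$. Hence $\nabla\Phi\equiv0$, and $\Sigma$ is a slice. Theorem \ref{thm:main} is proved, and Corollary \ref{cor:problem} follows from it.\qed

\begin{rem}\label{rem:general}
Let $\lambda$ be any positive warping function on $[0,\bar r)$ satisfying \eqref{eq:substatic}. Suppose that $\partial\Omega=\Sigma$ is connected, that $\lambda'>0$ on $\Sigma$, and that \eqref{eq:sign} holds. Then $r(\overline\Omega)=[r_-,r_+]$, so $\lambda'>0$ on a neighborhood $M'$ of $[r_-,r_+]\times N$. We have $u=\lambda$ where $r=r_+$ and $u=-\lambda$ where $r=r_-$. So $\lambda'-\eps u>0$ somewhere, and \eqref{eq:sign} forces $p_1(\kappa)>\eps$ everywhere. Case (I) of Section \ref{sec:pos} and Step 2 above take place inside $M'$ and apply unchanged. Corollary \ref{cor:problem} therefore holds in this setting too.
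\end{rem}

\begin{rem}
The assumption $n\geq2$ is used only in the equality case. The proof of inequality \eqref{eq:main} also works for curves.
\end{rem}

\section{Proofs of Theorem \ref{thm:optimal}, Corollary \ref{cor:hyp} and Theorem \ref{thm:app}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Choose a chart $(x^1,\dots,x^n)$ of $\Sigma$ on which $(f-\eps u)(p_1(\kappa)-\eps)<0$. Choose a smooth function $0\leq\eta\leq1$, compactly supported in the chart, which equals $1$ on an open set. Fix $0<\delta<1$, and let $\Sigma_j$ be the normal graph over $\Sigma$ of the function
\[
\varphi_j=\frac{n\delta\eta\,(p_1(\kappa)-\eps)}{j^2|\nabla x^1|^2}\sin(jx^1).
\]
Then $\varphi_j=O(1/j)$ in $C^1$, and $\varphi_j$ is bounded in $C^2$. Since the mean curvature operator is quasilinear, the shifted mean curvature of $\Sigma_j$ is
\[
p_1(\kappa)-\eps-\tfrac1n\Delta\varphi_j+O(1/j)=(p_1(\kappa)-\eps)\big(1+\delta\eta\sin(jx^1)\big)+O(1/j),
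\]
uniformly on $\Sigma$. For large $j$ it has the sign of $p_1(\kappa)-\eps$. The functions $f$ and $u$ and the area element of $\Sigma_j$ converge uniformly to those of $\Sigma$. The average of $(1+b\sin x)^{-1}$ over a period is $(1-b^2)^{-1/2}$ for $|b|<1$. Hence the left side of \eqref{eq:shifted} for $\Sigma_j$ converges to
\[
\int_\Sigma\frac{f-\eps u}{p_1(\kappa)-\eps}\,\frac{d\mu}{\sqrt{1-\delta^2\eta^2}} .
\]
This tends to $-\infty$ as $\delta\uparrow1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
If $|\eps|\leq1$, then $\lambda'-\eps u\geq\cosh r-\sinh r>0$, and Theorem \ref{thm:main} gives the inequality and its equality case. Let $|\eps|>1$. Take a geodesic sphere which is so small that $p_1(\kappa)>\eps$, and so far from $p$ that $\cosh r<|\eps|\sinh r$ on it. We have $u=-\sinh r$ at its point nearest to $p$ and $u=\sinh r$ at its point farthest from $p$. So $\lambda'-\eps u<0$ at one of these points, and Theorem \ref{thm:optimal} provides a counterexample to \eqref{eq:shifted}.
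\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
We follow \cite[Section 5]{LWX}, with Theorem \ref{thm:main} in place of Theorem B. All symmetric functions are evaluated at $\kappa-\eps\in\Gamma_k^+$. The tensor $\dot p_k^{ij}=\partial p_k/\partial h_{ij}$ is positive definite, and in a space form it is divergence free. We also have the Newton-MacLaurin inequality $p_k\leq p_1p_{k-1}$; see \cite[Section 2]{LWX} for these facts. By \eqref{eq:Phi},
\[
\dot p_k^{ij}\nabla_i\nabla_j\Phi=k\big((f-\eps u)p_{k-1}-up_k\big).
\]
Using Theorem \ref{thm:main}, the equation $p_k=\chi$ and an integration by parts, we obtain in a principal frame
\begin{align*}
0&\leq\int_\Sigma\Big(\frac{f-\eps u}{p_1}-u\Big)d\mu\leq\int_\Sigma\Big((f-\eps u)\frac{p_{k-1}}{p_k}-u\Big)d\mu=\frac1k\int_\Sigma\frac{\dot p_k^{ij}\nabla_i\nabla_j\Phi}{\chi}\,d\mu\\
&=\frac1k\int_\Sigma\frac1{\chi^2}\sum_i\dot p_k^{ii}(\nabla_i\Phi)^2\big(\partial_1\chi-(\kappa_i-\eps)\partial_2\chi\big)\,d\mu\leq0 .
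\end{align*}
Hence equality holds in \eqref{eq:main}, and $\Sigma$ is a geodesic sphere. If $\partial_1\chi<0$ or $\partial_2\chi>0$, the last integral vanishes only when $\nabla\Phi\equiv0$. The sphere is then centered at $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP24} S. Borghini, M. Fogagnolo and A. Pinamonti, \emph{The equality case in the substatic Heintze-Karcher inequality}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2307.04253.

\bibitem{Bre13} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem{CJS24} E. Caponio, M. A. Javaloyes and M. S\'anchez, \emph{Wind Finslerian structures: from Zermelo's navigation to the causality of spacetimes}, Mem. Amer. Math. Soc. \textbf{300} (2024).

\bibitem{HE73} S. W. Hawking and G. F. R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

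\bibitem{HK78} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 451--470.

\bibitem{HMR19} O. Hijazi, S. Montiel and S. Raulot, \emph{An Alexandrov theorem in Minkowski spacetime}, arXiv:1909.04900.

\bibitem{HWZ24} Y. Hu, Y. Wei and T. Zhou, \emph{A Heintze-Karcher type inequality in hyperbolic space}, J. Geom. Anal. \textbf{34} (2024), article no. 113.

\bibitem{LWX} H. Li, Y. Wei and B. Xu, \emph{New Heintze-Karcher type inequalities in sub-static warped product manifolds}, arXiv:2504.15109.

\bibitem{LX22} H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn-Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem{LX19} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. \textbf{113} (2019), 493--518.

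\bibitem{Min19} E. Minguzzi, \emph{Lorentzian causality theory}, Living Rev. Relativ. \textbf{22} (2019), article no. 3.

\bibitem{ON83} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem{QX15} G. Qiu and C. Xia, \emph{A generalization of Reilly's formula and its applications to a new Heintze-Karcher type inequality}, Int. Math. Res. Not. IMRN (2015), no. 17, 7608--7619.

\bibitem{Ros87} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{SWW25} W. Sheng, Y. Wang and J. Wu, \emph{On rigidity of hypersurfaces with constant shifted curvature functions in warped product manifolds}, arXiv:2507.17344.

\bibitem{WX24} G. Wang and C. Xia, \emph{Capillary hypersurfaces, Heintze-Karcher's inequality and Zermelo's navigation}, arXiv:2401.08450.

\bibitem{WWZ17} M.-T. Wang, Y.-K. Wang and X. Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. \textbf{105} (2017), 249--290.

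\bibitem{Xu26} B. Xu, \emph{Alexandrov-Fenchel inequalities for weighted curvature integrals in space forms}, arXiv:2610.40087.

\end{thebibliography}

\end{document}
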